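\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\operatorname{pr}}

\title{Bordism modulo flops over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the complex and the special unitary bordism rings
{\it modulo flops}, with no prime inverted. From the Gysin formula in complex
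cobordism we obtain a {\it generating function} whose coefficients generate the
ideal of flops. We deduce that this ideal is exactly the kernel of the complex
elliptic genus on $MU_*$, which Totaro proved with rational coefficients, and that
it is generated by a regular sequence. We then settle the case of the prime $2$,
left open in Totaro's theorem on $SU$-bordism. Here the expected statement fails:
there is a $24$-dimensional $SU$-manifold with zero elliptic genus which is not
bordant to any sum of $SU$-flops. We compute all the groups of the quotient ring,
and show that this ring is not finitely generated. Applications to Chern numbers
modulo an integer, to $K$-equivalence, and to Calabi--Yau manifolds are given.
\end{abstract}

\maketitle

\section{Introduction}

Let $MU_*$ and $MSU_*$ be the bordism rings of stably complex and of special
unitary manifolds, graded by real dimension, and let $\varphi$ be the
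{\it complex elliptic genus} of Krichever \cite{Kr} and H\"ohn \cite{Ho}.
Suppose that a smooth projective variety $X_1$ contains a projective bundle
$P(A)\to Z$ with normal bundle $B\otimes\mathcal{O}(-1)$, where $A$ and $B$ are
vector bundles of rank $2$ on $Z$. A {\it classical flop} replaces $P(A)$ by
$P(B)$ and produces a variety $X_2$. Totaro \cite[\S 4]{To} showed that
\begin{equation}\label{eqn:Difference}
 [X_1]-[X_2]=[\tP(A,B)]\quad\text{in } MU_*,
\end{equation}
where $\tP(A,B)$ is a {\it twisted projective bundle} over $Z$
(see \S\ref{subsec:Twisted}). This bundle is defined over any closed stably
complex manifold $Z$, and the classes so obtained form an ideal $I\subset MU_*$.
When $c_1(Z)+c_1(A)+c_1(B)=0$, it is an $SU$-manifold, and these
{\it $SU$-flops} form an ideal $I^{SU}\subset MSU_*$.

Totaro proved two theorems on these ideals \cite[\S\S 5, 6]{To}. First,
$I\otimes\Q$ is the kernel of $\varphi$ on $MU_*\otimes\Q$. Secondly,
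$I^{SU}[1/2]$ is the kernel of $\varphi$ on $MSU_*[1/2]$, and the quotient is a
polynomial ring on three generators. He compared the second theorem with the
description of the kernel of the Ochanine genus by Kreck--Stolz \cite{KS}, which
holds at the prime $2$ as well, and he left this prime aside.
Levine--Yang--Zhao \cite{LYZ} extended the first theorem to algebraic cobordism,
again rationally. Recently Bauer--Yamashita \cite[\S 8]{BY} proved that the
topological elliptic genus is invariant under $SU$-flops, as a first step towards
an integral version of Totaro's theorem, which they expect to hold.

In this paper, we solve both problems over $\Z$. Our starting point is the method
of Nakagawa--Naruse \cite{NN}, who write Gysin maps in complex cobordism as
coefficient extractions, and so obtain generating functions over the Lazard ring
for the universal Hall--Littlewood functions. Applied to twisted projective
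bundles, their method shows that $I$ is generated by the coefficients of
\begin{equation*}
 \Phi(a_1,a_2,b_1,b_2)=[u^{-1}]\,
 \frac{1}{\mathscr{P}(u)(u+_{\L}a_1)(u+_{\L}a_2)(\ol u+_{\L}b_1)(\ol u+_{\L}b_2)}
\end{equation*}
(for notation, see \S\ref{subsec:Gysin}). Let $s_n$ be the Milnor number. Put
$m_n=\ell$ if $n+1$ is a power of a prime $\ell$, and $m_n=1$ otherwise. Our first
main result is the following:

\begin{theorem}[Theorem \ref{thm:MU}]\label{thm:IntroMU}
The kernel of $\varphi$ on $MU_*$ is $I$. For each $n\geq5$ there is an integral
linear combination $z_n\in MU_{2n}$ of coefficients of $\Phi$ with
$s_n(z_n)=m_nm_{n-1}$. The elements $z_5,z_6,\ldots$ form a regular sequence and
generate $I$.
\end{theorem}

For $SU$-bordism the answer is different. Let $p(k)$ be the number of partitions
of $k$, and $R(m)$ the number of partitions of $m/2$ into parts $2,3,4$
(zero for odd $m$).

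\begin{theorem}[Theorem \ref{thm:SU}]\label{thm:IntroSU}
We have $MSU_m/I^{SU}_m\cong\Z^{R(m)}\oplus(\Z/2)^{\tau(m)}$, where
\begin{equation}\label{eqn:tau}
 \tau(m)=\begin{cases}
 p(k)-\lfloor k/2\rfloor-1 & (m=8k),\\
 p(k) & (m=8k+1),\\
 \lfloor k/2\rfloor+1 & (m=8k+2),\\
 0 & (\text{otherwise}).
 \end{cases}
\end{equation}
The ring $MSU_*/I^{SU}$ is not finitely generated.
\end{theorem}

\noindent
The group $MSU_{8k}$ is torsion-free, and yet $\tau(8k)>0$ for all $k\geq3$. Thus
Totaro's second theorem fails at the prime $2$ in each of the dimensions
$24,32,40,\ldots$. Allowing flops of higher rank does not repair it, and neither
does passing to the topological elliptic genus (Remark \ref{rem:TJF}).

Let us indicate what we take from earlier work. Quillen's Gysin formula was applied
to flops in \cite{LYZ}, and a functional equation for flops was studied over $\C$
by Braden--Feldman \cite{BF}. Totaro's proofs also rest on the Milnor numbers of
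twisted projective bundles. The operations on $MU_*$ that we use, and the structure
of the $c_1$-spherical bordism ring $W_*$, are due to Conner--Floyd \cite{CF} and
Stong \cite{St}. Buchstaber--Ustinov \cite{BU} studied the image of $\varphi$ by
means of formal group laws, and Bakuradze \cite{Bak} related $\varphi$ to a quotient
of $MU_*$ by generators of $W_*$. The new points are that the generators of $W_*$
of dimension at least $10$ can be chosen to be flops at all primes simultaneously,
and that the bordism groups of the {\it bases} of $SU$-flops vanish in most odd
dimensions. The first point gives Theorem \ref{thm:IntroMU}. The second is the
source of the obstruction at the prime $2$.

\subsection{Organization of the paper}
Section \ref{sec:Notation} fixes notation and states the known results that we need.
In Section \ref{sec:GF}, we derive the generating function $\Phi$ and compute the
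Milnor numbers of its coefficients. Theorems \ref{thm:IntroMU} and
\ref{thm:IntroSU} are proved in Sections \ref{sec:MU} and \ref{sec:SU}
respectively. Section \ref{sec:Applications} contains applications. In the Appendix
(Section \ref{sec:Appendix}), we give a short proof of a classical homology
computation, in the form in which we use it.

\section{Notation and preliminary results}\label{sec:Notation}

\subsection{Lazard ring and the Gysin formula}\label{subsec:Gysin}
We identify the Lazard ring $\L$ with $MU_*$. We write
$u+_{\L}v=u+v+\sum a_{i,j}u^iv^j$ for the universal formal group law and $\ol u$
for the formal inverse of $u$, and we put
$\mathscr{P}(u)=1+\sum_{i\geq1}a_{i,1}u^i$. The symbol $[u^{-1}]$ denotes the
coefficient of $u^{-1}$. Chern classes are taken in complex cobordism unless
otherwise stated.

For a closed stably complex manifold $Z$ and $y\in MU^*(Z)$, let
$\langle y,[Z]\rangle\in MU_*$ be the push-forward of $y$ to a point. If $y$ is the
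top Chern class of a bundle $N$, this is the class of the submanifold
{\it dual to} $N$, i.e., of the zero locus of a transverse section.

\begin{prop}[Quillen \cite{Qu}; cf. {\cite[\S 2.2]{NN}}]\label{prop:Gysin}
Let $E\to Z$ be a complex vector bundle with Chern roots $e_1,\ldots,e_r$. Let
$\pi\colon P(E)\to Z$ be the bundle of lines, $H$ the dual of the tautological line
bundle, and $h=c_1(H)$. For $f(u)\in MU^*(Z)[[u]]$, we have
\begin{equation*}
 \pi_*f(h)=[u^{-1}]\,\frac{f(u)}{\mathscr{P}(u)\prod_{i=1}^r(u+_{\L}e_i)}.
\end{equation*}
\end{prop}

\noindent
Here and below, fractions are expanded as power series in the Chern roots whose
coefficients are Laurent series in $u$.

The Milnor number $s_n\colon MU_{2n}\to\Z$ is the $n$-th power sum of the
cohomological Chern roots of the tangent bundle. It vanishes on products of classes
of positive dimension. Recall that $m_n=\gcd_{1\leq j\leq n}\binom{n+1}{j}$, and
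that $MU_*$ is a polynomial ring with one generator in each positive even dimension.

\subsection{Complex elliptic genus}\label{subsec:Genus}
Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice, and put
\begin{equation*}
 F(z)=\frac{\sigma(v-z)}{\sigma(z)\sigma(v)}\,e^{(\zeta(v)-c)z}.
\end{equation*}
This function has simple poles at the lattice points and no other poles.
Translation by a period multiplies it by a constant. The genus with exponential
$1/F(z)$ is a graded ring homomorphism
\begin{equation*}
 \varphi\colon MU_*\longrightarrow\Q[c,\wp(v),\wp'(v),g_2].
\end{equation*}
The target is a polynomial ring on generators of dimensions $2,4,6,8$, and
$\varphi\otimes\Q$ is surjective (\cite{Kr}, \cite{Ho}). We also write $\varphi$
for the induced map on $MSU_*$.

\subsection{$SU$-bordism and the ring $W_*$}\label{subsec:W}
For $g(x)=\sum g_kx^k\in\L[[x]]$, define an operation on $MU_*$ by
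\begin{equation*}
 D_g[M]=\langle g(c_1(\det TM)),[M]\rangle .
\end{equation*}
Put $\partial_k=D_{x^k}$, so that $D_g=\sum g_k\partial_k$. Further put
$\partial=\partial_1$, $\Delta=D_{x\ol x}$, and $W_*=\ker\Delta$. The submanifold
dual to $\det TM$ has a canonical $SU$-structure. This gives a map
$\beta\colon MU_{m+2}\to MSU_m$ with $\alpha\beta=\partial$, where
$\alpha\colon MSU_*\to W_*\subset MU_*$ is the forgetful map. Let $\eta$ be the
generator of $MSU_1=\Z/2$.

\begin{theorem}[\cite{CF}, {\cite[Chapter X]{St}}; see also \cite{CLP}]\label{thm:W}
\quad
\begin{enumerate}
\item Put $x_1=[\CP^1]$ and $V=[\CP^1]^2-[\CP^2]$. Then $W_*$ is a commutative ring
under the product $a*b=ab+2V\,\partial a\,\partial b$. On $W_*$ we have
$\partial^2=0$ and
\begin{equation}\label{eqn:Leibniz}
 \partial(a*b)=a*\partial b+\partial a*b-x_1*\partial a*\partial b.
\end{equation}
\item We have $(W_*,*)=\Z[x_1,x_3,x_4,x_5,\ldots]$, where $x_n\in W_{2n}$ and
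$s_n(x_n)=\pm m_nm_{n-1}$ for $n\geq3$. The generators can be chosen so that
\begin{equation}\label{eqn:Generators}
 \partial x_1=2,\qquad \partial x_{2j}=x_{2j-1}\quad(j\geq2).
\end{equation}
\item For even $m$, there is an exact sequence
\begin{equation*}
 0\to MSU_{m-1}\xrightarrow{\eta}MSU_m\xrightarrow{\alpha}W_m
 \xrightarrow{\beta}MSU_{m-2}\xrightarrow{\eta}MSU_{m-1}\to0.
\end{equation*}
\item We have $MSU_{8k+1}\cong(\Z/2)^{p(k)}$, and $MSU_m=0$ for all other odd $m$.
The group $\alpha(MSU_m)$ is $\partial W_{m+2}$ if $m\equiv4\pmod 8$, and is the
kernel of $\partial$ on $W_m$ for all other even $m$.
\end{enumerate}
\end{theorem}

We fix generators satisfying \eqref{eqn:Generators}, and put
\begin{equation*}
 \Lambda_*=\Z[x_1,x_3,x_4]\subset(W_*,*).
\end{equation*}
By \eqref{eqn:Leibniz} and \eqref{eqn:Generators}, this subring is stable under
$\partial$. Polynomials in the $x_n$ always refer to the product $*$. For $n\geq3$,
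the formula for $*$ shows that $s_n$ vanishes on $*$-products of classes of
positive dimension. Hence any element of $W_{2n}$ with Milnor number
$\pm m_nm_{n-1}$ can replace $x_n$ as a polynomial generator.

\section{Generating function for flops}\label{sec:GF}

\subsection{Twisted projective bundles}\label{subsec:Twisted}
Let $A$ and $B$ be complex vector bundles over a closed stably complex manifold $Z$.
The stable tangent bundle of $\pi\colon P(A\oplus\ol B)\to Z$ is
$TZ\oplus(A\otimes H)\oplus(\ol B\otimes H)$. We conjugate the last summand.

\begin{defn}[{\cite{Ho}, \cite{To}}]
The twisted projective bundle $\tP(A,B)$ is the manifold $P(A\oplus\ol B)$ with the
stably complex structure
\begin{equation*}
 TZ\oplus(A\otimes H)\oplus(B\otimes\ol H).
\end{equation*}
If $A$ and $B$ both have rank $r\geq 2$, we call it a flop of rank $r$. We denote by
$I\subset MU_*$ the subgroup spanned by the flops of rank $2$.
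\end{defn}

The product of a flop with any stably complex manifold is a flop, so $I$ is an
ideal. It is zero in dimensions less than $6$. For a flop of any rank, the powers
of $H$ cancel in the determinant, and we have
\begin{equation}\label{eqn:Det}
 \det T\tP(A,B)=\pi^*L,\qquad L:=\det TZ\otimes\det A\otimes\det B.
\end{equation}

\begin{lem}\label{lem:Stable}
For every $g\in\L[[x]]$, we have $D_g(I)\subset I$.
\end{lem}

\begin{proof}
By \eqref{eqn:Det}, $\partial_k[\tP(A,B)]$ is the class of the flop over the
submanifold of $Z$ dual to $L^{\oplus k}$. Thus $\partial_kI\subset I$, and the
claim follows because $I$ is an ideal.
\end{proof}

\begin{prop}[Gysin formula for a twisted projective bundle]\label{prop:Twisted}
Let $a_i$ and $b_j$ be the Chern roots of $A$ and $B$. For
$\pi\colon\tP(A,B)\to Z$, we have
\begin{equation}\label{eqn:Twisted}
 \pi_*f(h)=[u^{-1}]\,
 \frac{f(u)}{\mathscr{P}(u)\prod_i(u+_{\L}a_i)\prod_j(\ol u+_{\L}b_j)}.
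\end{equation}
\end{prop}

\begin{proof}
If a line bundle has first Chern class $w$, conjugating it multiplies its Thom class
by the unit $\ol w/w$. So conjugating a summand of the stable tangent bundle with
Chern roots $w_j$ replaces $\pi_*(y)$ by $\pi_*(y\prod_jw_j/\ol w_j)$. In our case
$w_j=h+_{\L}\ol b_j$ and $\ol w_j=\ol h+_{\L}b_j$. Now apply Proposition
\ref{prop:Gysin} to $E=A\oplus\ol B$.
\end{proof}

We note two consequences. The first is due to H\"ohn \cite{Ho}.

\begin{cor}\label{cor:Vanishing}
The genus $\varphi$ vanishes on flops of every rank.
\end{cor}

\begin{proof}
Apply $\varphi$ to \eqref{eqn:Twisted} with $f=1$, and substitute $u=1/F(z)$,
$a_i=1/F(\alpha_i)$, $b_j=1/F(\beta_j)$. Then $du/\mathscr{P}(u)=dz$. For small
$\alpha_i$ and $\beta_j$, we obtain the sum of the residues of
$\prod_iF(z+\alpha_i)\prod_jF(\beta_j-z)$ in a period parallelogram. The two
products have the same number of factors, so this function is elliptic. Hence the
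sum is zero.
\end{proof}

The second is a formula for the Conner--Floyd splitting of $\Delta$. Put
\begin{equation*}
 \psi(x)=[u^{-1}]\,\frac{1}{\mathscr{P}(u)(u+_{\L}\ol x)\,u\,\ol u}
 =\sum_{k\geq0}\psi_kx^k,\qquad\psi_k\in MU_{2k+4},
\end{equation*}
and $\Psi=D_\psi\colon MU_m\to MU_{m+4}$.

\begin{cor}\label{cor:Psi}
We have $\Delta\Psi=\mathrm{id}$. Consequently
$MU_*=\bigoplus_{k\geq0}\Psi^kW_*$.
\end{cor}

\begin{proof}
By \eqref{eqn:Twisted}, $\Psi[M]$ is the class of
$\tP(\ol{\det TM}\oplus\C,\C)$. The determinant line bundle of this manifold is $H$.
Hence $\Delta\Psi[M]=\langle\pi_*(h\ol h),[M]\rangle$. With $x=c_1(\det TM)$, we have
\begin{equation*}
 \pi_*(h\ol h)=[u^{-1}]\,\frac{1}{\mathscr{P}(u)(u+_{\L}\ol x)}=1,
\end{equation*}
where the last equality is Proposition \ref{prop:Gysin} for a line bundle. Thus
$\Psi$ is injective and $MU_*=W_*\oplus\Psi MU_*$. Iterating this gives the second
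assertion.
\end{proof}

\subsection{Generating function for the ideal $I$}
For bundles of rank $2$, formula \eqref{eqn:Twisted} says that $\pi_*1$ is the
series $\Phi$ of the Introduction. Write
\begin{equation*}
 \Phi=\sum_{\kappa\in\Z_{\geq0}^4}\Phi_\kappa\,
 a_1^{\kappa_1}a_2^{\kappa_2}b_1^{\kappa_3}b_2^{\kappa_4},
 \qquad\Phi_\kappa\in MU_{2|\kappa|+6}.
\end{equation*}
This series is symmetric in $a_1,a_2$ and in $b_1,b_2$. Therefore
$[\tP(A,B)]=\langle\Phi,[Z]\rangle$ lies in the ideal generated by the $\Phi_\kappa$.

Conversely, let $Z_\kappa=\prod_{i=1}^4\CP^{\kappa_i}$, and let $H_i$ be the
hyperplane bundle of the $i$-th factor. For
$\tP_\kappa=\tP(H_1\oplus H_2,H_3\oplus H_4)$, we have
\begin{equation}\label{eqn:Triangular}
 [\tP_\kappa]=\sum_{\mu\leq\kappa}\Phi_\mu\,[Z_{\kappa-\mu}].
\end{equation}
Induction on $|\kappa|$ gives $\Phi_\kappa\in I$. We have proved the following:

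\begin{prop}[Generating function for flops]\label{prop:GF}
The ideal $I$ is generated by the coefficients $\Phi_\kappa$, and also by the
classes $[\tP_\kappa]$.
\end{prop}

\subsection{Milnor numbers of the coefficients}
Fix $n\geq5$ and $|\kappa|=n-3$. By \eqref{eqn:Triangular}, we have
$s_n(\Phi_\kappa)=s_n(\tP_\kappa)$. We compute this number by the additive
specialization of \eqref{eqn:Twisted}. The tangent bundle of $Z_\kappa$ contributes
nothing, for reasons of dimension. Put $(t_1,t_2,t_3,t_4)=(-a_1,-a_2,b_1,b_2)$. Then
$(-1)^{\kappa_1+\kappa_2}s_n(\tP_\kappa)$ is the coefficient of $u^{-1}t^\kappa$ in
\begin{equation*}
 \frac{(u-t_1)^n+(u-t_2)^n+(-1)^n\{(u-t_3)^n+(u-t_4)^n\}}
 {(u-t_1)(u-t_2)(u-t_3)(u-t_4)}.
\end{equation*}
The coefficient of $u^{-1}t^\kappa$ in $(u-t_i)^{n-1}\prod_{j\neq i}(u-t_j)^{-1}$ is
$\gamma(\kappa_i)$, where $\gamma(j):=(-1)^j\binom{n-1}{j}$. Hence
\begin{equation}\label{eqn:Milnor}
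 (-1)^{\kappa_1+\kappa_2}s_n(\Phi_\kappa)
 =\gamma(\kappa_1)+\gamma(\kappa_2)+(-1)^n\{\gamma(\kappa_3)+\gamma(\kappa_4)\}.
\end{equation}

\begin{ex}\label{ex:Milnor}
For $\kappa=(0,0,n-3,0)$ and $n=5,6,7$, formula \eqref{eqn:Milnor} gives $-5$, $-7$,
and $-14$. In each case this is $-m_nm_{n-1}$.
\end{ex}

\begin{prop}\label{prop:gcd}
For $n\geq5$, there is an integral linear combination $z_n$ of the $\Phi_\kappa$
with $|\kappa|=n-3$ such that $s_n(z_n)=m_nm_{n-1}$.
\end{prop}

\begin{proof}
Let $d$ be the greatest common divisor of the numbers \eqref{eqn:Milnor}. We must
show that $d$ divides $m_nm_{n-1}$. By Example \ref{ex:Milnor}, we may assume
$n\geq6$.

For $1\leq j\leq n-3$, compare $\kappa=(j,0,n-3-j,0)$ with $\kappa=(j-1,1,n-3-j,0)$.
We get $\gamma(j)-\gamma(j-1)\equiv\gamma(1)-\gamma(0)$ modulo $d$, that is,
\begin{equation*}
 (-1)^j\binom nj\equiv-n\pmod d.
\end{equation*}
Subtracting consecutive congruences shows that $d$ divides $\binom{n+1}{j}$ for
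$2\leq j\leq n-3$. By symmetry, the same holds for $4\leq j\leq n-1$. Since
$n\geq6$, we conclude that
\begin{equation}\label{eqn:Binomial}
 \binom{n+1}{j}\equiv0\pmod d\qquad(2\leq j\leq n-1).
\end{equation}

Let $q$ be a prime power dividing $d$. The case $j=2$ shows that $q$ divides $n$ or
$n+1$. If $q\mid n+1$, then $q$ divides $\binom{n+1}{j}$ for all $1\leq j\leq n$,
so $q\mid m_n$. If $q\mid n$, then \eqref{eqn:Binomial} and Pascal's rule show
inductively that $q$ divides $\binom nj$ for all $1\leq j\leq n-1$, so
$q\mid m_{n-1}$.
\end{proof}

\section{Complex bordism modulo flops}\label{sec:MU}

We cannot simply use the $z_n$ as polynomial generators of $MU_*$, since their
Milnor numbers are too large when $n$ is a prime power. They do, however, have the
Milnor numbers of generators of $W_*$. We therefore project them to $W_*$, and
recover $MU_*$ from $W_*$ by Corollary \ref{cor:Psi}. Put
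\begin{equation*}
 \rho=\mathrm{id}-\Psi\Delta\colon MU_*\to W_*,\qquad K_*=I\cap W_*,\qquad
 I'=MU_{>0}\cdot I.
\end{equation*}

\begin{lem}\label{lem:rho}
\begin{enumerate}
\item If $M\in I_{2n}$, then $\rho M\in K_{2n}$ and $M-\rho M\in I'$. In particular,
$s_n(\rho M)=s_n(M)$.
\item The subgroup $K_*$ is a $\partial$-stable ideal of $(W_*,*)$. If $y\in W_{>0}$
and $w\in K_*$, then $y*w\in I'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $M-\rho M=\sum_k\psi_k\,\partial_k\Delta M$. Each $\psi_k$ has positive
dimension, and $\partial_k\Delta M\in I$ by Lemma \ref{lem:Stable}. Elements of $I'$
are decomposable, so $s_n$ vanishes on them.

(2) We have $\partial w\in I$ by Lemma \ref{lem:Stable}, and
$y*w=yw+2V\,\partial y\,\partial w$.
\end{proof}

\begin{theorem}[Complex bordism modulo flops]\label{thm:MU}
Let $z_n\in I_{2n}$ $(n\geq5)$ be any elements with $s_n(z_n)=m_nm_{n-1}$, for
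example those of Proposition $\ref{prop:gcd}$.
\begin{enumerate}
\item The kernel of $\varphi$ on $MU_*$ is $I$. Moreover $W_*=\Lambda_*\oplus K_*$.
\item The elements $z_5,z_6,\ldots$ generate the ideal $I$.
\item They form a regular sequence in $MU_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $w_n=\rho z_n\in K_{2n}$. By Lemma \ref{lem:rho} and the remark at the end
of \S\ref{subsec:W}, the elements $x_1,x_3,x_4,w_5,w_6,\ldots$ are polynomial
generators of $(W_*,*)$. Thus $W_*=\Lambda_*\oplus K'_*$, where $K'_*\subset K_*$ is
the $*$-ideal generated by the $w_n$. Since $\Psi I\subset I$, Corollary
\ref{cor:Psi} gives
\begin{equation*}
 MU_*=N_*+I,\qquad N_*:=\bigoplus_{k\geq0}\Psi^k\Lambda_*.
\end{equation*}
The group $N_*$ is free. If $t^n$ records dimension $2n$, its Poincar\'e series is
\begin{equation}\label{eqn:Poincare}
 \frac{1}{1-t^2}\cdot\frac{1}{(1-t)(1-t^3)(1-t^4)}.
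\end{equation}
By Corollary \ref{cor:Vanishing}, we have $\varphi(N_*)=\varphi(MU_*)$. By
\S\ref{subsec:Genus}, the ranks of $\varphi(MU_*)$ are also given by
\eqref{eqn:Poincare}. Hence $\varphi$ is injective on $N_*$. It follows that
$MU_*=N_*\oplus I$ and $\ker\varphi=I$. In particular $\Lambda_*\cap K_*=0$, so that
$K'_*=K_*$.

(2) Let $M\in I_{2n}$. By the proof of (1), we can write
$\rho M=\sum_{5\leq j\leq n}y_j*w_j$ with $y_j\in W_{2n-2j}$. For $n\geq 5$, Lemma
\ref{lem:rho} gives
\begin{equation*}
 M\equiv\rho M\equiv y_nw_n\equiv y_nz_n\pmod{I'},\qquad y_n\in\Z.
\end{equation*}
For $n\leq4$, it gives $M\in I'$. The assertion follows by induction on $n$.

(3) Fix a prime $\ell$. For $n\geq4$, let $S_n=MU_*/(\ell,z_5,\ldots,z_n)$, and let
$P_n(t)$ be its Poincar\'e series over $\F_\ell$. For $n\geq5$, let $E_n(t)$ be the
Poincar\'e series of the annihilator of $z_n$ in $S_{n-1}$. Then
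$P_n=(1-t^n)P_{n-1}+t^nE_n$. Dividing by $\prod_{j=5}^n(1-t^j)$ and summing over
$n$, we obtain
\begin{equation*}
 \frac{P_\infty}{\prod_{j\geq5}(1-t^j)}
 =P_4+\sum_{n\geq5}\frac{t^nE_n}{\prod_{j=5}^n(1-t^j)},
\end{equation*}
where $P_\infty=\lim_nP_n$. By (1) and (2), $P_\infty$ is the series
\eqref{eqn:Poincare}. So the left-hand side is $\prod_{j\geq1}(1-t^j)^{-1}=P_4$. All
coefficients in the sum are non-negative, and hence every $E_n$ is zero.

Thus the sequence is regular modulo every prime. A map of finitely generated free
abelian groups which is injective modulo every prime is injective with free
cokernel. By induction on $n$, the ring $MU_*/(z_5,\ldots,z_{n-1})$ is therefore free
in each dimension, and $z_n$ is not a zero divisor in it.
\end{proof}

\section{$SU$-bordism modulo flops}\label{sec:SU}

\subsection{Homology of the ideal $K_*$}\label{subsec:Homology}
By Theorem \ref{thm:MU}, $W_*=\Lambda_*\oplus K_*$ is a direct sum of complexes with
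respect to $\partial$. In particular,
\begin{equation}\label{eqn:Split}
 K_*\cap\partial W_*=\partial K_*.
\end{equation}
The projection $\pr\colon W_*\to\Lambda_*$ is a ring homomorphism which commutes with
$\partial$. For $n\geq5$, replace $x_n$ by $x_n-\pr(x_n)$. The new elements are again
polynomial generators and satisfy \eqref{eqn:Generators}. So from now on we assume
that $x_n\in K_*$ for all $n\geq5$. Put
\begin{equation*}
 \omega_j=x_{2j}^2-x_1x_{2j-1}x_{2j}\in W_{8j}\qquad(j\geq2).
\end{equation*}
By Lemma \ref{lem:Homology} of the Appendix, we have
\begin{equation}\label{eqn:Homology}
 H_*(W,\partial)=\F_2[x_1^2,\omega_2,\omega_3,\ldots],\qquad
 H_*(\Lambda,\partial)=\F_2[x_1^2,\omega_2].
\end{equation}
Hence $H_*(K,\partial)$ is the ideal of $H_*(W,\partial)$ generated by
$\omega_3,\omega_4,\ldots$. It vanishes in dimensions not divisible by $4$, and
\begin{equation}\label{eqn:Dimensions}
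 \dim H_{8k}(K,\partial)=p(k)-\lfloor k/2\rfloor-1,\qquad
 \dim H_{8k+4}(\Lambda,\partial)=\lfloor k/2\rfloor+1.
\end{equation}

\subsection{Bases of $SU$-flops}
\begin{defn}
An $SU$-flop of rank $r$ is a flop of rank $r$ together with a trivialization of the
line bundle $L$ in \eqref{eqn:Det}. We denote by $I^{SU}\subset MSU_*$ the ideal
spanned by the $SU$-flops of rank $2$.
\end{defn}

Let $G^r_n$ be the bordism group of triples $(Z,A,B)$, where $Z$ has real dimension
$n$, the bundles have rank $r$, and $L$ is trivialized. The construction $\tP$
defines a homomorphism $G^r_n\to MSU_{n+4r-2}$. The data on $Z$ amount to the bundles
$A,B$ and an $SU$-structure on $TZ\oplus A\oplus B$. So the Pontryagin--Thom
construction gives
\begin{equation*}
 G^r_n=\pi_n(MSU\wedge T),\qquad T=\Sigma^{-4r}MU(r)\wedge MU(r),
\end{equation*}
where $MU(r)$ is the Thom space of the universal bundle over $BU(r)$.

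\begin{lem}[Vanishing in odd dimensions]\label{lem:Odd}
Let $n$ be odd. Then $G^r_n=0$, except possibly when $r$ is even and
$n\equiv1\pmod8$.
\end{lem}

\begin{proof}
We first compute the cohomology of $H^*(T;\F_2)$ with respect to $Sq^2$. In this
paragraph the $c_i$ are mod $2$ Chern classes. On
$H^*(BU(r);\F_2)=\F_2[c_1,\ldots,c_r]$, the operation $Sq^2$ is a derivation of
square zero, and $Sq^2c_i=c_1c_i+(i-1)c_{i+1}$. For $3\leq2i+1\leq r$, replace the
generator $c_{2i+1}$ by $Sq^2c_{2i}$. The complex then becomes the tensor product of
the complexes $\F_2[c_{2i},Sq^2c_{2i}]$ and one more factor. That factor is
$\F_2[c_1]$ if $r$ is odd. If $r$ is even, it is $\F_2[c_1,c_r]$, with
$Sq^2(c_1^ic_r^j)=(i+j)c_1^{i+1}c_r^j$. The cohomology is therefore
\begin{equation*}
 \F_2[c_2^2,c_4^2,\ldots,c_{2\lfloor r/2\rfloor}^2].
\end{equation*}
Now $\widetilde H^*(MU(r);\F_2)$ is the kernel of the restriction to $BU(r-1)$. This
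restriction is surjective, and it is also surjective on $Sq^2$-cohomology. So the
$Sq^2$-cohomology of $MU(r)$ is zero for odd $r$, and lies in degrees divisible by
$8$ for even $r$. By the K\"unneth formula, the same holds for $T$.

Next consider the Atiyah--Hirzebruch spectral sequence converging to $G^r_*$. The
homology of $T$ is free and lies in even degrees, so $E^2_{s,t}=H_s(T)\otimes MSU_t$.
The differential is $d^2(y\otimes M)=Sq^2_*y\otimes\eta M$, where $Sq^2_*$ is dual to
$Sq^2$. By Theorem \ref{thm:W} (4), terms of odd total degree occur only for
$t=8k+1$. By Theorem \ref{thm:W} (3), multiplication by $\eta$ maps $MSU_{8k}$ onto
$MSU_{8k+1}$, and maps $MSU_{8k+1}$ injectively into $MSU_{8k+2}$. Hence
\begin{equation*}
 E^3_{s,8k+1}=H_s\big(H_*(T;\F_2),Sq^2_*\big)\otimes MSU_{8k+1}.
\end{equation*}
This is zero unless $r$ is even and $8\mid s$, and the lemma follows.
\end{proof}

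\begin{prop}\label{prop:SUFlops}
We have $I^{SU}=\beta(K_*)$, and this ideal contains the $SU$-flops of every rank.
\end{prop}

\begin{proof}
By \eqref{eqn:Det}, the map $\beta$ sends a flop over $Z$ to the $SU$-flop over the
submanifold dual to $L$. Hence $\beta(K_*)\subset\beta(I)\subset I^{SU}$. It remains
to show that any $SU$-flop $M=\tP(A,B)$ of rank $r$ lies in $\beta(K_*)$. Let $n$ be
the dimension of its base $Z$, and let $m=n+4r-2$. Note that $m\equiv n+6\pmod8$
when $r$ is even. We distinguish three cases.

Case 1. $n$ is odd. By Lemma \ref{lem:Odd}, either $G^r_n=0$, or $m\equiv7\pmod8$ and
$MSU_m=0$. In both situations $[M]=0$.

Case 2. $n$ is even and $G^r_{n+1}=0$. Let $D\subset\C$ be the unit disc. The vector
field $z\,\partial/\partial z$ on $D$ and the given trivialization on $Z$ define a
section of $L$ over $D\times Z$. It vanishes transversally along $\{0\}\times Z$ and
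nowhere else. Its restriction to the boundary makes $S^1\times Z$ an element of
$G^r_{n+1}$. Gluing a null-bordism of this element to $D\times Z$, we get a closed
stably complex manifold $Y$ with bundles $A$ and $B$.

On $Y$, the bundle $L$ has a transverse section with zero locus $Z$, and this section
induces the given trivialization on $Z$. So the flop $M'$ over $Y$ satisfies
$\beta[M']=[M]$. Moreover $L$ is pulled back from $D/S^1=S^2$. Hence $c_1(L)^2=0$,
and $\Delta[M']=0$ by \eqref{eqn:Det}. Finally $[M']\in I$, by Corollary
\ref{cor:Vanishing} and Theorem \ref{thm:MU}. Thus $[M']\in K_*$.

Case 3. $n$ is even and $G^r_{n+1}\neq0$. By Lemma \ref{lem:Odd}, we have
$m\equiv6\pmod8$. The class $\alpha[M]$ is a cycle, and it lies in $K_m$ by Corollary
\ref{cor:Vanishing} and Theorem \ref{thm:MU}. Since $H_m(K,\partial)=0$, we have
$\alpha[M]=\partial w=\alpha\beta w$ for some $w\in K_{m+2}$. As $MSU_{m-1}=0$, the
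map $\alpha$ is injective in this dimension. Hence $[M]=\beta w$.
\end{proof}

\subsection{Structure of the quotient ring}
\begin{theorem}[$SU$-bordism modulo flops]\label{thm:SU}
Put $Q_*=MSU_*/I^{SU}$.
\begin{enumerate}
\item Let $m\equiv0,4,6\pmod8$. A class $M\in MSU_m$ lies in $I^{SU}$ if and only if
$\varphi(M)=0$ and $\eta M=0$.
\item For every $m\geq0$, we have $Q_m\cong\Z^{R(m)}\oplus(\Z/2)^{\tau(m)}$, with
$\tau(m)$ as in \eqref{eqn:tau}.
\item The ring $Q_*$ maps onto a polynomial ring over $\F_2$ in infinitely many
variables. In particular, it is not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In these dimensions $\alpha$ is injective, and $\alpha(I^{SU})=\partial K_*$ by
Proposition \ref{prop:SUFlops}. By Theorem \ref{thm:MU}, we have $\varphi(M)=0$ if
and only if $\alpha M\in K_*$. By Theorem \ref{thm:W} (3), we have $\eta M=0$ if and
only if $\alpha M\in\partial W_*$. Now use \eqref{eqn:Split}.

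(2) By \eqref{eqn:Homology}, the complex $\Lambda_*\otimes\Q$ is acyclic. So its
cycles and its boundaries have the same Poincar\'e series, namely
\begin{equation*}
 \frac{1}{1+t}\cdot\frac{1}{(1-t)(1-t^3)(1-t^4)}=\frac{1}{(1-t^2)(1-t^3)(1-t^4)}.
\end{equation*}
Thus both have rank $R(m)$ in dimension $m$.

If $m$ is odd, then $I^{SU}_m=\beta(K_{m+2})=0$, and the claim is Theorem
\ref{thm:W} (4).

Let $m\equiv0,4,6\pmod8$. The map $\pr\circ\,\alpha$ induces an exact sequence
\begin{equation*}
 0\to\big(\alpha(MSU_m)\cap K_m\big)/\partial K_{m+2}\to Q_m
 \to\pr\alpha(MSU_m)\to0.
\end{equation*}
By Theorem \ref{thm:W} (4), the group on the right consists of the cycles or of the
boundaries in $\Lambda_m$. It is free of rank $R(m)$, so the sequence splits. For
$m\equiv4$, the group on the left is zero by \eqref{eqn:Split}. For $m\equiv0,6$, it
is $H_m(K,\partial)$. This is zero for $m\equiv6$, and is given by
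\eqref{eqn:Dimensions} for $m=8k$.

Let $m=8k+2$. By Theorem \ref{thm:W} (3) and (4), the map $\beta$ induces an
isomorphism $W_{m+2}/\partial W_{m+4}\cong MSU_m$. Proposition \ref{prop:SUFlops}
then gives $Q_m\cong\Lambda_{m+2}/\partial\Lambda_{m+4}$. Hence there is an exact
sequence
\begin{equation*}
 0\to H_{8k+4}(\Lambda,\partial)\to Q_m\to\partial\Lambda_{m+2}\to0.
\end{equation*}
The group on the right is free of rank $R(m)$, and the group on the left is given by
\eqref{eqn:Dimensions}.

(3) The two products agree on cycles, so $\alpha$ induces a ring homomorphism
$MSU_*\to H_*(W,\partial)$. It kills $I^{SU}$, because
$\alpha(I^{SU})=\partial K_*$. By Theorem \ref{thm:W} (4) and \eqref{eqn:Homology},
its image is $\F_2[x_1^4,\omega_2,\omega_3,\ldots]$.
\end{proof}

\begin{ex}\label{ex:24}
By Theorem $\ref{thm:W}$ $(4)$, there is an $SU$-manifold $M$ of dimension $24$ with
\begin{equation*}
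 \alpha[M]=\omega_3=x_6^2-x_1x_5x_6.
\end{equation*}
Its elliptic genus is zero, and in $MU_*$ it is a sum of flops. In $MSU_*$, the class
$2[M]$ lies in $I^{SU}$. But $[M]$ is not a sum of $SU$-flops of any ranks, since
$\omega_3$ is not a boundary. More generally, by \S$\ref{subsec:Homology}$, the
kernel of $\varphi$ on $MSU_{8k}$ is spanned by the $SU$-flops and the multiples of
$\omega_3,\omega_4,\ldots$.
\end{ex}

\begin{rem}\label{rem:TJF}
The group $Q_{8k+1}$ needs $p(k)$ generators, and $p(k)$ grows faster than any
polynomial. So $I^{SU}$ is not the kernel of any homomorphism to a graded abelian
group whose number of generators grows polynomially with the dimension. The homotopy
groups of a connective $tmf$-module with at most one cell in each dimension have such
growth. The topological elliptic genus factors through a module of this kind, the
connective spectrum of topological Jacobi forms $($\cite{BY}; for the cell structure,
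see \cite{LY}$)$. Thus the integral statement expected in \cite[\S 8]{BY} cannot take
the form that the kernel of this genus is $I^{SU}$.
\end{rem}

\section{Applications}\label{sec:Applications}

\subsection{Chern numbers and $K$-equivalence}
Let $A$ and $B$ be algebraic bundles of rank $2$ on a smooth projective variety $Z$.
The varieties
\begin{equation*}
 P\big(B\otimes\mathcal{O}(-1)\oplus\mathcal{O}\big)\to P(A)\quad\text{and}\quad
 P\big(A\otimes\mathcal{O}(-1)\oplus\mathcal{O}\big)\to P(B)
\end{equation*}
are related by a classical flop with data $(Z,A,B)$. Since smooth projective
varieties span $MU_*$, Proposition \ref{prop:GF} and \eqref{eqn:Difference} show that
$I$ is spanned by the differences $[X_1]-[X_2]$ arising from classical flops of smooth
projective varieties. By Theorem \ref{thm:MU}, the group $MU_{2n}/I_{2n}$ is
isomorphic to $\varphi(MU_{2n})$, which is free. We obtain the following:

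\begin{cor}
Let $\Gamma$ be an abelian group. A homomorphism $MU_{2n}\to\Gamma$ is invariant under
classical flops of smooth projective varieties if and only if it factors through
$\varphi(MU_{2n})$. In particular, every such invariant with values in $\Z/N$ is the
reduction of one with values in $\Z$.
\end{cor}

Smooth projective varieties which are $K$-equivalent have the same elliptic genus
(Borisov--Libgober \cite{BL}, Wang \cite{Wa}). Wang combined this fact with Totaro's
rational theorem. Theorem \ref{thm:MU} removes the denominators:

\begin{cor}
If $X$ and $X'$ are $K$-equivalent smooth complex projective varieties, then
$[X]-[X']\in MU_*$ is an integral linear combination of differences arising from
classical flops of smooth projective varieties.
\end{cor}

\subsection{A homology theory}
For a regular sequence in $MU_*$, bordism of manifolds with the corresponding
singularities is a homology theory, and its coefficients are the quotient of $MU_*$ by
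that sequence (Baas \cite{Ba}). Hence Theorem \ref{thm:MU} gives:

\begin{cor}
Complex bordism with singularities $z_5,z_6,\ldots$ is a connective homology theory
with coefficients $MU_*/I\cong\varphi(MU_*)$.
\end{cor}

\subsection{Invariants of Calabi--Yau manifolds modulo $2$}
A smooth projective variety $X$ of complex dimension $4k$ with trivial canonical
bundle defines a class $\eta[X]\in MSU_{8k+1}\cong(\Z/2)^{p(k)}$.

\begin{cor}
If two such varieties $X_1$ and $X_2$ are related by a classical flop, then
$\eta[X_1]=\eta[X_2]$. For $k\geq3$, the map $M\mapsto\eta M$ on $MSU_{8k}$ does not
factor through the elliptic genus.
\end{cor}

\begin{proof}
The pull-back of $L$ to $P(A)$ is the restriction of $\det TX_1$, which is trivial.
Since $H^2(Z;\Z)\to H^2(P(A);\Z)$ is injective, $L$ is topologically trivial. So
$\tP(A,B)$ is an $SU$-flop. The map $\alpha$ is injective on $MSU_{8k}$, so
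\eqref{eqn:Difference} holds in $MSU_{8k}$. Both assertions now follow from Theorem
\ref{thm:SU} and the inequality $\tau(8k)>0$ for $k\geq3$.
\end{proof}

\begin{rem}
We do not know whether $\eta[X]$ is preserved by every birational map between
Calabi--Yau manifolds.
\end{rem}

\section{Appendix}\label{sec:Appendix}

The homology of $(W_*,\partial)$ was determined by Conner--Floyd \cite{CF}. We need
it for our particular generators, and also for the subring $\Lambda_*$.

\begin{lem}\label{lem:Homology}
For any polynomial generators of $(W_*,*)$ satisfying \eqref{eqn:Generators}, the
formulas \eqref{eqn:Homology} hold.
\end{lem}

\begin{proof}
By \eqref{eqn:Leibniz}, the elements $x_1^2$ and $\omega_j$ are cycles, and
$\partial(x_1y)=2y$ for every cycle $y$. So $H_*(W)$ is an $\F_2$-algebra. The long
exact sequence of $0\to W\to W\to W/2\to0$ then shows that the Poincar\'e series of
$H_*(W/2)$ is $1+t$ times that of $H_*(W)$.

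Modulo $2$, the operator $\partial$ commutes with multiplication by $x_1$. On
\begin{equation*}
 W/(2,x_1)=\bigotimes_{j\geq2}\F_2[x_{2j-1},x_{2j}]
\end{equation*}
it is a derivation, and its homology is $\F_2[x_4^2,x_6^2,\ldots]$. The classes
$x_{2j}^2$ lift to the cycles $\omega_j$. Hence the long exact sequence for
multiplication by $x_1$ on $W/2$ breaks into short exact sequences, and
\begin{equation*}
 H_*(W/2)=\F_2[x_1,\omega_2,\omega_3,\ldots].
\end{equation*}
It follows that $x_1^2,\omega_2,\omega_3,\ldots$ are algebraically independent in
$H_*(W)$. Comparing Poincar\'e series, we see that they generate it. The same
argument, with $j=2$ only, applies to $\Lambda_*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} N. A. Baas,
{\it On bordism theory of manifolds with singularities},
Math. Scand. {\bf 33} (1973), 279--302.

\bibitem{Bak} M. Bakuradze,
{\it Complex cobordism modulo $c_1$-spherical cobordism and related genera},
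Proc. Steklov Inst. Math. {\bf 326} (2024).

\bibitem{BY} T. Bauer and M. Yamashita,
{\it The $U(1)$-topological elliptic genus is surjective},
arXiv:2604.22949.

\bibitem{BL} L. Borisov and A. Libgober,
{\it Elliptic genera of singular varieties},
Duke Math. J. {\bf 116} (2003), 319--351.

\bibitem{BF} H. W. Braden and K. E. Feldman,
{\it Functional equations and the generalised elliptic genus},
arXiv:math-ph/0501011.

\bibitem{BU} V. M. Buchstaber and A. V. Ustinov,
{\it Coefficient rings of formal group laws},
Sb. Math. {\bf 206} (2015), 1524--1563.

\bibitem{CLP} G. Chernykh, I. Limonchenko, and T. Panov,
{\it $SU$-bordism: structure results and geometric representatives},
Russian Math. Surveys {\bf 74} (2019), 461--524.

\bibitem{CF} P. E. Conner and E. E. Floyd,
{\it Torsion in $SU$-bordism},
Mem. Amer. Math. Soc. {\bf 60} (1966).

\bibitem{Ho} G. H\"ohn,
{\it Komplexe elliptische Geschlechter und $S^1$-\"aquivariante Kobordismustheorie},
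Diplomarbeit, Bonn, 1991, arXiv:math/0405232.

\bibitem{KS} M. Kreck and S. Stolz,
{\it $\mathbb{HP}^2$-bundles and elliptic homology},
Acta Math. {\bf 171} (1993), 231--261.

\bibitem{Kr} I. M. Krichever,
{\it Generalized elliptic genera and Baker--Akhiezer functions},
Math. Notes {\bf 47} (1990), 132--142.

\bibitem{LYZ} M. Levine, Y. Yang, and G. Zhao,
{\it Algebraic elliptic cohomology theory and flops, I},
arXiv:1311.2159.

\bibitem{LY} Y.-H. Lin and M. Yamashita,
{\it Topological elliptic genera I: The mathematical foundation},
arXiv:2412.02298.

\bibitem{NN} M. Nakagawa and H. Naruse,
{\it The universal factorial Hall--Littlewood $P$- and $Q$-functions},
arXiv:1705.04791.

\bibitem{Qu} D. Quillen,
{\it On the formal group laws of unoriented and complex cobordism theory},
Bull. Amer. Math. Soc. {\bf 75} (1969), 1293--1298.

\bibitem{St} R. E. Stong,
{\it Notes on cobordism theory},
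Princeton University Press, 1968.

\bibitem{To} B. Totaro,
{\it Chern numbers for singular varieties and elliptic homology},
Ann. of Math. (2) {\bf 151} (2000), 757--791.

\bibitem{Wa} C.-L. Wang,
{\it $K$-equivalence in birational geometry and characterizations of complex elliptic genera},
J. Algebraic Geom. {\bf 12} (2003), 285--306.

\end{thebibliography}

\end{document}
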